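\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[OT2,OT1]{fontenc}
\def\SH{\mbox{\fontencoding{OT2}\selectfont\char88}}
\def\Z{{\mathbb Z}}\def\Q{{\mathbb Q}}\def\R{{\mathbb R}}\def\C{{\mathbb C}}
\def\F{{\mathbb F}}\def\A{{\mathbb A}}\def\P{{\mathbb P}}
\def\BB{{\mathcal B}}\def\FF{{\mathcal F}}\def\PP{{\mathcal P}}
\def\Gal{{\rm Gal}}\def\Hom{{\rm Hom}}\def\Fr{{\rm Frob}}
\def\Vol{{\rm Vol}}\def\Inv{{\rm Inv}}\def\rd{{\rm rd}}\def\dv{{\rm div}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\title{Vojta's inequality implies that $X^{5/6-o(1)}$ elliptic curves of height less than $X$ have $5$-torsion in their Tate--Shafarevich groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

In this article we count the elliptic curves over $\Q$ whose Tate--Shafarevich group has an element of order $5$, or of order $3$. We show that their number grows with the same exponent as the number of all elliptic curves. At one point the proof uses Vojta's height inequality, a proof of which has recently been announced. Everything else is unconditional.

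Write an elliptic curve over $\Q$ as $E_{A,B}:y^2=x^3+Ax+B$, with $A,B\in\Z$ and no prime $p$ such that $p^4\mid A$ and $p^6\mid B$. Its height is $H(E)=\max\{4|A|^3,27B^2\}$, and there are $\asymp X^{5/6}$ curves of height less than $X$. Bhargava and Shankar \cite{BS5} proved that the middle term of
$$0\to E(\Q)/5E(\Q)\to S_5(E)\to \SH_E[5]\to0$$
has average size $6$. Conjecturally half of all curves have rank $0$ and half have rank $1$. Then three of these six elements come from rational points, and the other three give counterexamples to the Hasse principle. Delaunay \cite{Del} predicts, moreover, that $\SH_E[p]\ne0$ for a positive proportion of curves, for every prime $p$.

The theorem of \cite{BS5} does not by itself produce any element of $\SH_E[5]$. The value $6$ would be fully explained if the ranks $0,1,2$ had densities $\frac38,\frac12,\frac18$. It could also be explained by a sparse set of curves of large rank. The constructions of elements of order $3$ or $5$ known to us rest on isogenies or congruences \cite{Cas,Fi,BKLS,CM}, and so are confined to thin families. For example, only $X^{1/6+o(1)}$ curves of height less than $X$ have a $5$-isogeny \cite{BoS}.

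\begin{theorem}\label{main}
Assume Vojta's inequality {\rm(V)} of Section~$2$, and let $p=3$ or $5$. Then the number of elliptic curves $E/\Q$ with $H(E)<X$ and $\SH_E[p]\neq0$ is $X^{5/6+o(1)}$.
\end{theorem}

The inequality (V) is the truncated form of Vojta's conjecture \cite{Voj}. A proof has been announced by OpenAI; see \cite[Theorem 2.2]{JOP}. We have not verified that proof, and so we keep (V) as a hypothesis. It is used only to show that $\#S_p(E)\ll_\epsilon H(E)^\epsilon$.

The case $p=3$ follows quickly from that bound. For $p=5$ we need a large family in which both the Selmer group and the rank can be controlled. Let $E^d$ denote the quadratic twist of $E$ by $d$. Let $\BB(Z)$ be the set of curves $E=E_{A,B}^{\,t}$ such that
\begin{itemize}
\item $t\in\{1,17\}$, $H(E_{A,B})<Z$, and $x^3+Ax+B$ is irreducible;
\item $D:=4A^3+27B^2$ is squarefree, prime to $6$, and a nonresidue modulo $17$.
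\end{itemize}
Call a prime $\ell$ {\it admissible} for $E$ if $\ell\equiv1\pmod{8\cdot17}$ and $x^3+Ax+B$ is irreducible modulo $\ell$. Fix $m\geq1$, fix $\eta>0$ sufficiently small in terms of $m$, and put $Y=Z^\eta$. Let $\PP(E)$ be the set of admissible primes in $(Y,2Y]$, and set
$$\FF(Z)=\{E^d: E\in\BB(Z),\ d\text{ a product of $m$ distinct primes of }\PP(E)\}.$$
This family has $\gg Z^{5/6}$ members, all of height $O(Z^{1+6m\eta})$.

\begin{theorem}\label{family}
The following hold unconditionally as $Z\to\infty$.
\begin{itemize}
\item[{\rm(a)}] The average size of the $5$-Selmer group over $\FF(Z)$ is at least $6-o(1)$.
\item[{\rm(b)}] Exactly half of the curves in $\FF(Z)$ have root number $1$, and the proportion having $2^\infty$-Selmer corank at least $2$ is $O(2^{-m/3})+o(1)$.
\item[{\rm(c)}] For some $\delta>0$, one can remove a proportion at most $Z^{-\delta}$ of $\FF(Z)$ so that the average of $8^{{\rm rank}}$ over the remaining curves is $O(1)$.
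\end{itemize}
The implied constants are absolute.
\end{theorem}

\begin{theorem}\label{hasse}
Suppose that ${\rm rank}\,E(\Q)=o(\log H(E))$. Then the average over $\FF(Z)$ of the number of $5$-Selmer elements that do not come from rational points is at least $3-O(2^{-m/15})-o(1)$.
\end{theorem}

The constant $3$ is the conjectured one. The hypothesis of Theorem \ref{hasse} follows from (V). It also follows from GRH and BSD, by \cite{Mes}.

These results fall short of Delaunay's prediction, since we do not obtain a positive proportion of curves. We also do not show that the Tate--Shafarevich groups in Theorem \ref{main} are finite, and we say nothing about $p\geq7$.

We now describe the proofs. Part (a) of Theorem \ref{family} is the count of \cite{BS5}, made uniform in the twist. This forces $d$ to be a very small power of $Z$. Smith's theorem \cite{Sm} on the ranks of twists concerns the opposite range, in which $E$ is fixed and $d\to\infty$, so it cannot be quoted for (b). We instead adapt his method. The idea of summing Cassels--Tate pairings over cubes of twists, and that of deducing equidistribution from such sums, are his. Twisting only by admissible primes leaves the $2$-Selmer group unchanged, and lets us encode all the pairings in one matrix over a group ring. The required form of the Chebotarev theorem then holds for almost all $E$, with a power saving. The power saving yields (c), which disposes of the curves of large rank because $8>5$.

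Section 2 bounds Selmer groups using (V), and Section 3 proves Theorem \ref{family}(a). Section 4 computes the variation of the Cassels--Tate pairing, and Section 5 shows that the pairing is equidistributed. The theorems are deduced in Section 6.

\section{Selmer groups are smaller than any power of the height}

Here is the inequality that we assume in this section.

\medskip\noindent{\bf (V)} {\it Let $W$ be a smooth projective variety over a number field $k_0$, with a normal crossings divisor $\mathcal D$ and a big line bundle $\mathcal L$. Let $r\geq1$ and $\epsilon>0$. Then all points $P\in W(\overline\Q)$ of degree at most $r$, outside a proper closed subset, satisfy}
$$h_{K_W+\mathcal D}(P)\leq N^{(1)}(\mathcal D,P)+\log\rd(P)+\epsilon h_{\mathcal L}(P)+O(1).$$
Here $\rd(P)$ is the root discriminant of $k_0(P)$. The term $N^{(1)}(\mathcal D,P)$ is $[k_0(P):\Q]^{-1}\sum\log{\rm N}\mathfrak p$, summed over the primes $\mathfrak p$ at which $P$ meets $\mathcal D$ in a fixed model, away from a fixed finite set of places.

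\begin{lemma}\label{disc}
Let $\mathcal C$ be a finite set of polynomial automorphisms $f=(f_1,\dots,f_N)$ of $\A^N$ over $k_0$, and let $r\geq 1$ and $\epsilon>0$. There is a polynomial $\Phi\ne0$ with the following property. Let $P\in\overline\Z^N$ have degree at most $r$, with $\Phi(P)\neq0$. For $p$ in a finite set of primes, let $c_p$ be such that for each extension $w$ of $v_p$ to $\overline\Q$, some $f\in\mathcal C$ has $w(f_1(P)\cdots f_N(P))\geq c_p$. Then
$$\sum_p(c_p-1)\log p\leq(1+\epsilon)\sum_jh(P_j)+\log\rd(P)+O_{\mathcal C,r,\epsilon}(1).$$
\end{lemma}
\begin{proof}
Let $H_\infty=(\P^1)^N\setminus\A^N$. Let $\pi:W\to(\P^1)^N$ be a log resolution of the union of $H_\infty$ and all the divisors $f_j=0$. Let $\mathcal D$ be the reduced divisor formed by the preimage of this union and the exceptional divisors. Put $\omega=dx_1\wedge\dots\wedge dx_N$ and $\mathcal G=\dv_W(\omega)+\mathcal D+\pi^*H_\infty$.

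The divisor $\mathcal G$ is effective, since logarithmic forms pull back to logarithmic forms. Over $\A^N$ we have $\mathcal G\geq\mathcal D$. There we also have $\mathcal G\geq\dv(f_1\cdots f_N)$, because $\omega/(f_1\cdots f_N)$ is a constant multiple of $\bigwedge_jd\log f_j$.

Write $h_{\mathcal G}(P)-N^{(1)}(\mathcal D,P)$ as a sum over places. As $P$ is integral, the places above a listed prime $p$ contribute at least $(c_p-1)\log p$, and the other places contribute at least $0$, up to a bounded total error. Since $h_{\mathcal G}(P)=h_{K_W+\mathcal D}(P)+\sum h(P_j)+O(1)$, the lemma follows from (V) with $\mathcal L=\pi^*\mathcal O(H_\infty)$.
\end{proof}

The next statement is the discriminant multiplicity conjecture \cite{Du}. The idea of applying (V) to many nearby points at once is taken from Jeong, Oh and Park \cite{JOP}.

\begin{proposition}\label{fields}
Assume {\rm(V)}. The number of number fields of degree $n$ and discriminant $D$ is $O_{n,\epsilon}(|D|^\epsilon)$.
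\end{proposition}
\begin{proof}
Suppose that there are $M$ such fields of one signature. We may assume that $M$ and $|D|$ are large. Identify an element $\alpha$ of one of these fields with its vector of conjugates. These vectors lie in a common real form $R_0$ of $\C^n$. Let $e(\alpha)=(1,e_1(\alpha),\dots,e_n(\alpha))$ be the vector of elementary symmetric functions.

Fix a large $k$, and consider the affine space with coordinates $\lambda\in\A^{n+1}$ and $(\alpha_i,y_i)\in\A^n\times\A^1$ for $1\leq i\leq k$. We apply Lemma \ref{disc} with $k_0=\Q(\mu_{n!})$, $\epsilon=1/k$, and the following automorphisms.
\begin{itemize}
\item[(i)] The map replacing each $y_i$ by $y_i+\lambda\cdot e(\alpha_i)$.
\item[(ii)] The maps obtained by dividing the coordinates of each $\alpha_i$ into cycles, and replacing each cycle $(a_0,\dots,a_{g-1})$ by the sums $\sum_u\zeta^{-ju}a_u$ $(0\leq j<g)$, for some primitive $g$th root of unity $\zeta$.
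\end{itemize}
Regard $\Phi$ as a polynomial in $\lambda$, and let $\Phi_0$ be a nonzero coefficient. Choose closed balls $U_i\subset R_0\times\R$ such that the top-degree part of $\Phi_0$ has no zero on $\prod U_i$, and such that the $n$ coordinates of $\alpha$ are distinct on $U_i$. Put $T=|D|^2$. Then $\Phi_0$ has no zero on $\prod TU_i$.

Each ring of integers has covolume $\asymp|D|^{1/2}$ and covering radius $O(|D|^{1/2})$. Hence the integral points $(\alpha,y)\in TU_i$ of all our fields give $\gg MT^{n+1}|D|^{-1/2}$ distinct pairs $(e(\alpha),y)$. Choose a prime $q\asymp M^{1/2}T^{n+1}|D|^{-1/2}$. The pairs have entries $O(T^n)$, so they remain distinct modulo $q$.

For $\lambda$ uniform modulo $q$, each event $y+\lambda\cdot e(\alpha)\equiv0$ has probability $1/q$, and any two of these events are independent or disjoint. By Chebyshev's inequality, one of them occurs with probability $1-O(M^{-1/2})$. So there are $\lambda$ and integral points $(\alpha_i,y_i)\in TU_i$ with $q\mid y_i+\lambda\cdot e(\alpha_i)$ for every $i$. Adding bounded multiples of $q$ to the entries of $\lambda$, we obtain a point $P$ with $\Phi(P)\neq0$ and $|\lambda|\ll q$.

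By (i) we may take $c_q=k$. Let $p>n$ divide $D$, and let $w$ extend $v_p$. A generator of tame inertia at $w$ permutes the coordinates of $\alpha_i$ in cycles whose lengths $g$ satisfy $\sum(g-1)=v_p(D)$. If it multiplies $p^{1/g}$ by $\zeta$, then the $j$th sum in (ii) lies in $p^{j/g}\Z_p^{\rm ur}$. So we may take $c_p=kv_p(D)/2$. Also $\rd(P)\ll|D|$, since $k_0(P)$ has bounded degree and is unramified outside $n!D$. Lemma \ref{disc} now gives
$$k\log q+\tfrac k2\log|D|\leq k(n+1)\log T+O_n(\log (M|D|))+O_{n,k}(1).$$
By the choice of $q$, this says that $\frac k2\log M\leq O_n(\log(M|D|))+O_{n,k}(1)$. Since $k$ is arbitrary, the proposition follows.
\end{proof}

\begin{corollary}\label{small}
Assume {\rm(V)}. For every prime $p$ we have $\#S_p(E)\ll_{p,\epsilon}H(E)^\epsilon$.
\end{corollary}
\begin{proof}
A Selmer cocycle defines a homomorphism $G_\Q\to E[p]\rtimes{\rm GL}_2(\F_p)$ unramified outside $2p(4A^3+27B^2)$. The field it cuts out has bounded degree. Its discriminant is $H(E)^{O(1)}$ and takes $O(H(E)^\epsilon)$ possible values. Each field arises from $O(1)$ homomorphisms, so Proposition \ref{fields} applies.
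\end{proof}

\section{The average size of the $5$-Selmer group in a family of twists}

We recall what we need from \cite{BS5}. The group $G$ acts on the $50$-dimensional space $V$ of quintuples of skew-symmetric $5\times5$ matrices, with invariants $I,J$, discriminant $\Delta$, and a polynomial section $(I,J)\mapsto v_{I,J}$. The strongly irreducible $G_\Z$-orbits of height less than $X$ are counted by integrating, over a Siegel set with torus coordinates $s_1,\dots,s_8\gg1$, the number of strongly irreducible lattice points in semialgebraic regions $B(n,a;X)$ \cite[\S3.2]{BS5}. Each region lies in a box whose sides are $X^{1/60}$ times monomials in the $s_i$, and whose volume is $O(X^{5/6})$. The part of the Siegel set where $\max s_i>T$ has measure $O(T^{-20})$. Points whose coordinate $a_{12}$ (the one with the shortest side) vanishes contribute $O(X^{499/600})$ \cite[Proposition 18]{BS5}.

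Given a family of curves defined by local conditions $(I,J)\in\Inv_p$, there are weights $\phi_p:V_{\Z_p}\to[0,1]$ such that the number of strongly irreducible orbits, weighted by $\prod\phi_p$, is at most $\sum_E(\#S_5(E)-1)$ \cite[\S4.1]{BS5}. Moreover, the integral of $\Vol(B(n,a;X))\prod_p\int\phi_p$ is $5\mu$, where
$$\mu=\Vol\{(I,J)\text{ of height}<X\}\cdot\prod_p\Vol(\Inv_p)$$
is the expected number of curves \cite[Proposition 33 and \S4.2]{BS5}.

\begin{lemma}\label{tail}
There is $c>0$ such that, for $2\leq M\leq X^{1/60}$, there are $O(X^{5/6}M^{-c}\log X)$ strongly irreducible orbits of height less than $X$ with $p^2\mid\Delta$ for some $p>M$.
\end{lemma}
\begin{proof}
We follow the proof of \cite[Theorem 27]{BS5}, cutting the Siegel set at $\max s_i=T$. First count the $v$ that reduce, modulo some $p>M$, into the singular locus of $\Delta=0$. This locus has codimension at least $2$. For $\max s_i\leq T$ the regions lie in a cube of side $T^{O(1)}X^{1/60}$, to which we apply the geometric sieve \cite[Theorem 3.3]{Bh2}. The total count is
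$$\ll X^{499/600}+X^{5/6}T^{-20}+T^{O(1)}(X^{5/6}/M+X^{49/60}).$$
Take $T$ to be a small power of $M$. For each $p$, the other orbits with $p^2\mid\Delta$ are sent to $G_\Q$-equivalent orbits of the kind just counted, by a map that is at most $2$ to $1$ \cite[Lemma 28]{BS5}. An orbit can be hit for only $O(\log X)$ primes $p$.
\end{proof}

Theorem \ref{family}(a) follows by summing the next proposition over $d$. Let $\BB_d$ be the set of $E\in\BB(Z)$ for which all prime factors of $d$ are admissible.

\begin{proposition}\label{count}
Let $d$ be a product of $m$ distinct primes $\ell\equiv1\pmod{136}$ in $(Y,2Y]$. If $m\eta$ is small enough, then uniformly in $d$,
$$\sum_{E\in\BB_d}(\#S_5(E^d)-1)\geq(5-o(1))\,\#\BB_d.$$
\end{proposition}
\begin{proof}
Treat the two values of $t$ separately. The curves $E^d$ are then those of height less than some $X\asymp d^6Z$ in a family defined by local conditions, and $\mu\asymp_mZ^{5/6}$. An upper bound sieve on $(A,B)$ shows that there are at most $(1+o(1))\mu$ of them.

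For $p\nmid510d$, the weight $\phi_p$ is the indicator function of $p^2\nmid\Delta$ \cite[Proposition 11]{BS5}. For $p\mid510$, the set $\Inv_p$ is compact, open, disjoint from $\Delta=0$ and independent of $d$. So $\phi_p$ is a fixed locally constant function.

We claim that $\phi_\ell$ is periodic modulo $\ell^{O(1)}$ for $\ell\mid d$. Membership in $\Inv_\ell$ is a condition modulo $\ell^4$. For $(I,J)\in\Inv_\ell$, inertia acts on the $5$-torsion by $\pm1$, nontrivially, so its local cohomology vanishes. The elements with invariants $I,J$ form one geometric orbit, whose stabilizer is the $5$-torsion. Hence they form one $G_{\Q_\ell}$-orbit, with trivial stabilizer, and on it
$$\phi_\ell^{-1}=\#\{g\in G_{\Z_\ell}\backslash G_{\Q_\ell}:gv_{I,J}\in V_{\Z_\ell}\}.$$
The morphism $(g,I,J)\mapsto gv_{I,J}$ is finite over $\Delta\neq0$. So the matrix entries of $g$ on $V$ are integral over $\Q[V][1/\Delta]$. Since $v_\ell(\Delta)=6$ and $\ell$ is large, every $g$ counted above has denominator dividing $\ell^{C}$, for an absolute constant $C$. The set of such $g$ thus depends only on $(I,J)$ modulo $\ell^C$, proving the claim.

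Fix large $T$ and $y$, and keep only the part $\max s_i\leq T$ of the Siegel set. Let $\phi'$ be the product of the $\phi_p$ with $p\leq y$ or $p\mid d$. By Davenport's lemma \cite[Proposition 17]{BS5}, a bounded function of period $q\leq X^{1/60}$ sums over $B(n,a;X)$ to its mean times the volume, with error $O_T(qX^{49/60})$. Thus the lattice points, weighted by $\phi'$, contribute at least $(5-O(T^{-20})-o(1))\mu$. We remove three kinds of points, taking $M=X^{1/400}$.
\begin{itemize}
\item Points that are not strongly irreducible. For each $p>5$ these miss a proportion $\gg1/p$ of the classes of $V_{\F_p}$ with $\Delta\neq0$ \cite[\S3.6]{BS5}. Using the primes up to $y$, we see that they contribute $O(\mu(\log y)^{-c'})+o(\mu)$ for some $c'>0$.
\item Points with $p^2\mid\Delta$ for some $p\nmid d$ in $(y,M]$. These contribute $O(\mu/y)+O_{T,y}(d^{O(1)}M^3X^{49/60})$.
\item Strongly irreducible points with $p^2\mid\Delta$ for some $p>M$. By Lemma \ref{tail}, these contribute $O(X^{5/6}M^{-c}\log X)$.
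\end{itemize}
On the points that remain, $\phi'=\prod_p\phi_p$. The terms involving $X$ are $o(Z^{5/6})$ when $m\eta$ is small. Letting $T$ and $y$ tend to infinity proves the proposition.
\end{proof}

\section{The Cassels--Tate pairing on a cube of twists}

In this section we fix $E\in\BB(Z)$, with $2$-adic Tate module $T_2$. Since $D$ is squarefree, $G_\Q$ acts on $E[2]$ through all of ${\rm GL}_2(\F_2)$, and $E$ has good reduction or reduction of type ${\rm I}_1$ at every $p\nmid34$. At an admissible prime, Frobenius has order $3$ on $E[2]$. Put $U=S_2(E)$ and $s=\dim U$.

\subsection{Selmer groups as kernels of one matrix}

Let $\Sigma$ be a finite set of admissible primes. Let $L=\Q(\sqrt\ell:\ell\in\Sigma)$ and $\Gamma=\Gal(L/\Q)$, and let $g_\ell\in\Gamma$ change the sign of $\sqrt\ell$ only. For a finite $\Z_2[\Gamma]$-module $N$, define $S(N)\subset H^1(\Q,T_2\otimes N)$ by the following local conditions. At $v\in\{2,17,\infty\}$, which split in $L$, take the image of $(\varprojlim E(\Q_v)/2^k)\otimes N$ under the Kummer map. At all other places take the unramified classes.

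At an admissible prime the local cohomology of $T_2\otimes N$ vanishes, since that of $E[2]$ does. At the other primes $p\nmid34$ the component groups are trivial. So if $d$ is a squarefree product of primes of $\Sigma$, with character $\chi_d$, then
$$S((\Z/2^k)(\chi_d))=S_{2^k}(E^d).$$
In particular $S_2(E^d)=U$.

Let $N^\vee=\Hom(N,\Q/\Z)$. By Tate duality, the local conditions for $N$ and $N^\vee$ are exact annihilators of each other. A surjection of modules induces a surjection of local conditions. At $p\nmid34$ outside $\Sigma$, this holds because the inertia invariants of $T_2\otimes N$ are $T_2^{I_p}\otimes N$; elsewhere it is clear. Dually, the local condition of a submodule is the pullback of that of the module. As $H^0(\Q,E[2])=0$, the functor $S$ is therefore left exact.

These are also the hypotheses under which Morgan and Smith \cite{MS} attach to an exact sequence $0\to N_1\to N\to N_2\to0$ a bilinear pairing
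$$[\ ,\ ]:S(N_2)\times S(N_1^\vee)\to\Q/\Z.$$
They prove that it is natural in the sequence, and that its left and right kernels are the images of $S(N)$ and $S(N^\vee)$. It is computed as follows. Lift the cocycle $x$ to a cochain $f$ with values in $T_2\otimes N$. Write $df\cup y=d\varepsilon$ with $\varepsilon$ valued in $\overline\Q^\times$. At each place, lift $x$ to a cocycle $f_v$ satisfying the local condition for $N$. Then
\begin{equation}\label{ctp}
[x,y]=\sum_v{\rm inv}_v\big((f-f_v)\cup y-\varepsilon\big).
\end{equation}

\begin{lemma}\label{matrix}
Let $R=(\Z/2^{k+1})[\Gamma]$. There is an $s\times s$ matrix $\Lambda$, with entries in the maximal ideal of $R$, such that $S(N)=\{x\in N^s:\Lambda x=0\}$ naturally in finite $R$-modules $N$. Moreover, $[x,y]=y\cdot\Lambda\tilde x$ for any lift $\tilde x\in N^s$ of $x\in N_2^s$.
\end{lemma}
\begin{proof}
By left exactness, $S(N)=\Hom_R(P,N)$ with $P=S(R^\vee)^\vee$. Since $S(\F_2)=U$, there is a minimal presentation $0\to K\to R^s\to P\to0$. Pairing with the identity map in $S(P)$ gives an element of $S(K^\vee)^\vee=P\otimes_RK$. Write it as $\sum e_i\otimes\kappa_i$, where the $e_i$ are the generators of $P$, and let $\Lambda$ have rows $\kappa_i$.

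A lift $\tilde x:R^s\to N$ of $x:P\to N_2$ is a morphism of exact sequences, so naturality gives the formula for $[x,y]$. Let $K'$ be the span of the $\kappa_i$. By this formula, the identity of $P$ lifts to $S(R^s/K')$. Hence $R^s/K'\to P$ splits, and minimality forces $K'=K$.
\end{proof}

Let $U_k(d)\subset U$ be the image of $S_{2^k}(E^d)$. Its dimension bounds the $2^\infty$-Selmer corank of $E^d$, and hence the rank. For $a,b\in U_k(d)$, put $c_k(a,b;d)=[\tilde a,b]\in\F_2$. Here $\tilde a\in S_{2^k}(E^d)$ lifts $a$, and the sequence is $0\to\Z/2\to\Z/2^{k+1}\to\Z/2^k\to0$, twisted by $\chi_d$. Two lifts of $a$ differ by an element of $S_{2^{k-1}}(E^d)$, and $b$ is in the right kernel of the pairing of level $k-1$. So $c_k$ is well defined. It vanishes when $a\in U_{k+1}(d)$.

\subsection{The dependence on one prime}

Let $N$ be a finite $\F_2[\Gamma]$-module. By a {\it triple} for $N$ we mean cocycles $x,y$, representing classes in $S(N)$ and $S(N^\vee)$, together with a cochain $\gamma:G_\Q\to\F_2$ such that $d\gamma=x\cup y$. A triple defines a representation of $G_\Q$ on $\F_2\oplus(E[2]\otimes N^\vee)\oplus\F_2$ by
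\begin{equation}\label{rep}
\sigma(i,w,j)=\big(i+\langle x(\sigma),\sigma w\rangle+\gamma(\sigma)j,\ \sigma w+y(\sigma)j,\ j\big).
\end{equation}
We require this representation to be unramified outside $\Sigma$ and the primes dividing $34D$. For $\sigma$ of order $3$ on $E[2]$, set
$$\theta(\sigma)=\gamma(\sigma)+\langle(\sigma-1)^{-1}x(\sigma),y(\sigma)\rangle.$$
Then $\theta(\sigma)=0$ exactly when $\sigma$ fixes a vector with $j=1$. So $\theta$ is a class function, and we write $\theta(\ell)=\theta(\Fr_\ell)$. For $N=\F_2$, formulas like the following are due to Smith \cite{Sm4} and Morgan \cite{Mor}.

\begin{lemma}\label{govern}
Any two classes in $S(N)$ and $S(N^\vee)$ come from a triple $(x,y,\gamma)$ with the following property. For distinct admissible primes $\ell,\ell'\notin\Sigma$, the pairing attached to
$$0\to N\to N\otimes\F_2[\Gal(\Q(\sqrt{\ell\ell'})/\Q)]\to N\to0$$
satisfies $[x,y]=\theta(\ell)+\theta(\ell')$.
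\end{lemma}
\begin{proof}
The class $x\cup y\in H^2(\Q,\F_2)$ is locally trivial, so it equals some $d\gamma$. At a prime $p\nmid34D$ outside $\Sigma$, the restriction of $\gamma$ to inertia is a homomorphism. Adding quadratic characters of prime conductor to $\gamma$ removes this ramification.

Let $\chi:G_\Q\to\F_2$ be the character of $\sqrt{\ell\ell'}$. The middle Galois module consists of pairs, with action $\sigma(w,w')=(\sigma w+\chi(\sigma)\sigma w',\sigma w')$. In \eqref{ctp} take $f=(0,x)$. Then $df=\chi\cup x$, and we may take $\varepsilon=\chi\cup\gamma$.

The local term vanishes wherever $\chi$ is trivial, in particular at $2$, $17$ and $\infty$. It also vanishes wherever all the data are unramified. At $\ell$ we have $x=du$ with $u=(\Fr_\ell-1)^{-1}x(\Fr_\ell)$, and we take $f_\ell=d(0,u)=(\chi\cup u,x)$. The local class is then $\chi\cup(u\cup y+\gamma)$. The second factor is an unramified character with value $\theta(\ell)$ at Frobenius. As $\chi$ is ramified, the invariant is $\theta(\ell)$. The same holds at $\ell'$.

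There remain the primes $p$ that divide $D$ or lie in $\Sigma$. The local term there depends on $\ell,\ell'$ only through the unramified character $\chi|_{G_{\Q_p}}$, so it is $t_p\,\chi(\Fr_p)$ for a constant $t_p$. By quadratic reciprocity, the sum of these terms is $\psi(\Fr_\ell)+\psi(\Fr_{\ell'})$ for a quadratic character $\psi$ ramified only at such $p$. Replace $\gamma$ by $\gamma+\psi$.
\end{proof}

\subsection{Summing over a cube}

Fix $k\geq1$ and $a,b\in U$. Let $X_1,\dots,X_k$ be disjoint finite sets of admissible primes, and let $d_0$ be a squarefree product of other admissible primes. For $\mathbf x\in X_1\times\dots\times X_k$ put $d(\mathbf x)=d_0x_1\cdots x_k$. A {\it cube} is a product of two-element subsets.

A cube $Q=\prod_{i<k}\{p_i,p_i'\}$ in $\prod_{i<k}X_i$ determines the module
$$N_Q=\F_2[\Gal(\Q(\sqrt{p_ip_i'}:i<k)/\Q)]=\F_2[u_1,\dots,u_{k-1}]/(u_i^2),$$
on which $g_{p_i}$ and $g_{p_i'}$ act as $1+u_i$. We identify $N_Q$ with its dual by taking the coefficient of $u_1\cdots u_{k-1}$ in a product. Call $Q$ {\it liftable} if $a$ and $b$ lift to $S(N_Q)$. In that case fix lifts, let $(x_Q,y_Q,\gamma_Q)$ be the triple given by Lemma \ref{govern}, and let $\theta_Q$ be its class function. These choices do not depend on $X_k$. When $k=1$ there is a single $Q$, with $N_Q=\F_2$.

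\begin{proposition}\label{cube}
The set $\prod_{i\leq k}X_i$ can be divided into $O_{k,s}(1)$ classes with the following properties.
\begin{itemize}
\item[{\rm(a)}] Each class is an intersection of $k$ sets, the $i$th of which is defined without reference to the $i$th coordinate.
\item[{\rm(b)}] Whether $a,b\in U_k(d(\mathbf x))$ depends only on the class of $\mathbf x$.
\item[{\rm(c)}] If a class on which $a,b\in U_k(d(\mathbf x))$ contains a cube $C=Q\times\{\ell,\ell'\}$, then $Q$ is liftable and
\begin{equation}\label{relation}
\sum_{\mathbf x\in C}c_k(a,b;d(\mathbf x))=\theta_Q(\ell)+\theta_Q(\ell').
\end{equation}
\end{itemize}
\end{proposition}
\begin{proof}
Let $\Sigma$ consist of the primes in the $X_i$ and those dividing $d_0$. In the matrix of Lemma \ref{matrix}, substitute $g_q=-1$ for $q\mid d_0$. Write the result as $\sum_F\Lambda_F\prod_{q\in F}(1-g_q)$, where $F$ runs over the subsets of $\bigcup X_i$ and $\Lambda_F$ has entries in $\Z/2^{k+1}$. For $I\subset\{1,\dots,k\}$ put $\mathbf x_I=\{x_i:i\in I\}$. Classify the points $\mathbf x$ by the matrices $\Lambda_{\mathbf x_I}$ for all proper subsets $I$. Then (a) holds.

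On the character $\chi_{d(\mathbf x)}$, the matrix $\Lambda$ acts as
$$\sum_I2^{\#I}\Lambda_{\mathbf x_I}=\Lambda'+2^k\Lambda_{\mathbf x},$$
where $\Lambda'$ depends only on the class. This gives (b). It also shows that $c_k(a,b;d(\mathbf x))$ is, on a class, a constant plus $b\cdot\Lambda_{\mathbf x}a$. So the left side of \eqref{relation} is $b\cdot\Lambda_Ca$, where $\Lambda_C=\sum_{\mathbf x\in C}\Lambda_{\mathbf x}$.

Now let $\Lambda$ act on the module $\F_2[u_1,\dots,u_k]/(u_i^2)$ attached to $C$. The constant term is $0$, as $\Lambda$ has entries in the maximal ideal. For a nonempty proper subset $I$, the coefficient of $\prod_{i\in I}u_i$ is a sum of $2^{\#I}$ equal matrices, so it is $0$ too. Thus $\Lambda$ acts as $\Lambda_Cu_1\cdots u_k$. In particular it kills $N_Q$, so $S(N_Q)=N_Q^s$ and $Q$ is liftable. For the sequence of Lemma \ref{govern}, Lemma \ref{matrix} now gives $[x_Q,y_Q]=b\cdot\Lambda_Ca$, whichever lifts were chosen. This is \eqref{relation}.
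\end{proof}

\section{Equidistribution of the pairing for almost all curves}

\subsection{A Chebotarev theorem with a power saving}

The next lemma is a large sieve argument in the manner of Duke and Kowalski \cite{DK}. The reduction to monomial characters is an easy case of the idea of Lemke Oliver and Smith \cite{LS}.

\begin{lemma}\label{cheb}
For each $C$ there is $\delta>0$, independent of $\eta\in(0,1]$, such that all but $O(Z^{1/4})$ cubic fields $F$ have the following property. Let $K/\Q$ be Galois, of degree at most $C$ and discriminant at most $Z^C$ in absolute value. Let $z$ be a central involution of $\Gal(K/\Q)$ such that every normal subgroup not containing $z$ fixes a copy of $F$. Then every class function $f$ with $|f|\leq1$ and $f(z\sigma)=-f(\sigma)$ satisfies
$$\sum_{Y<\ell\leq2Y}f(\Fr_\ell)\ll Y^{1-\delta}.$$
\end{lemma}
\begin{proof}
On the abelian group $\langle\sigma,z\rangle$, the function $1_\sigma-1_{z\sigma}$ is a combination of characters $\chi$ with $\chi(z)=-1$. Inducing, we see that $f$ is a bounded combination of traces of monomial representations $\rho$ with $\rho(z)=-1$.

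Suppose that more than $Z^{1/4}$ fields $F$ admit such a $\rho$ with $|\sum_{Y<\ell\leq 2Y}{\rm tr}\,\rho(\Fr_\ell)|>Y^{1-\delta}$, and choose one $\rho$ for each. Every constituent of $\rho$ cuts out a field containing $F$, and $K$ has $O(1)$ cubic subfields. So we can select $J\gg Z^{1/4}$ of these representations $\rho_j$, no two having a common constituent.

Let $a_j$ be the multiplicative function supported on squarefree products of primes unramified in $K_j$, with $a_j(\ell)={\rm tr}\,\rho_j(\Fr_\ell)$. Let $i\neq j$. By Mackey's formula, $L(s,\rho_i\otimes\bar\rho_j)$ is a product of Hecke $L$-functions of nontrivial characters. So it is entire, and is $O((Z|s|)^{O_C(1)})$ for ${\rm Re}\,s\geq3/4$. The series $\sum a_i(n)\overline{a_j(n)}n^{-s}$ is this $L$-function times an Euler product that is holomorphic and $O(Z^{O_C(1)})$ there. Hence, for some $C_1=C_1(C)$,
$$\sum_na_i(n)\overline{a_j(n)}e^{-n/N}\ll N^{3/4}Z^{C_1}.$$
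For $i=j$ the sum is $O(N^{1+\delta})$.

Choose $h$ so that $N=Y^h$ lies in $[Z^{8C_1},Z^{8C_1+1}]$, and suppose $\delta<1/16$. By Newton's identities, the sum of $a_j(n)$ over products of $h$ distinct primes in $(Y,2Y]$ is $(1+o(1))(\sum_\ell a_j(\ell))^h/h!$. So it is $\gg N^{1-\delta}$ in absolute value. Add these sums with suitable unimodular coefficients, and apply the Cauchy--Schwarz inequality in $n$. We obtain
$$J^2N^{2-2\delta}\ll N(JN^{1+\delta}+J^2N^{7/8}).$$
Thus $J\ll N^{3\delta}$, which is a contradiction if $3\delta(8C_1+1)<1/4$.
\end{proof}

For a triple $(x,y,\gamma)$ and for $\sigma,\tau$ fixing $L(E[2])$, put
$$\beta(\sigma,\tau)=\langle x(\sigma),y(\tau)\rangle+\langle x(\tau),y(\sigma)\rangle.$$
Call the triple {\it nondegenerate} if $\beta\neq0$. Under direct sums of triples, both $\theta$ and $\beta$ add. Let $\PP$ be the set of all primes $\ell\equiv1\pmod{136}$ in $(Y,2Y]$.

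\begin{proposition}\label{equi}
For each $C$ there is $\delta>0$ such that all but $O(Z^{5/6}Y^{-1/3})$ curves $E\in\BB(Z)$ satisfy the following. We have $\#\PP(E)=(\frac13+o(1))\#\PP$. Moreover, for every nondegenerate triple with $\Sigma\subset\PP(E)$ and $\#\Sigma,\#N\leq C$, the mean of $(-1)^{\theta(\ell)}$ over $\PP(E)\setminus\Sigma$ is $O(Y^{-\delta})$.
\end{proposition}
\begin{proof}
The cubic is irreducible for $(\ell^2-1)/3$ pairs $(A,B)$ modulo $\ell$. Since $\eta$ is small, $\#\PP(E)$ has variance $O(\#\PP)$ as $(A,B)$ ranges over all pairs of height less than $Z$. This gives the first assertion.

Let $K$ be the compositum of $L(E[2],\mu_{136})$ and the field cut out by \eqref{rep}. It has bounded degree and discriminant $Z^{O_C(1)}$. Choose $\sigma,\tau$ with $\beta(\sigma,\tau)=1$. Their commutator $z$ fixes $L(E[2],\mu_{136})$, and acts in \eqref{rep} by $(i,w,j)\mapsto(i+j,w,j)$. So $z$ is a central involution, and multiplication by $z$ adds $1$ to $\theta$.

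Suppose that a normal subgroup of $\Gal(K/\Q)$ acts nontrivially on $E[2]$. Then it contains an element $g$ of order $3$, and so contains the commutators of $g$ with $\sigma$ and with $\tau$. Taking the commutator with $g$ multiplies the values of $x$ and $y$ by $g+1=g^2$, which preserves $\beta$. So the subgroup contains $z$.

We may therefore apply Lemma \ref{cheb} with $F$ the cubic field of $E$. Take $f=(-1)^\theta$ on the elements that have order $3$ on $E[2]$ and fix $\mu_{136}$, and $f=0$ elsewhere. The field $F$ has discriminant $-D$, so each exceptional field accounts for $O(Z^{1/3})$ curves.
\end{proof}

\begin{lemma}\label{nondeg}
The following triples are nondegenerate.
\begin{itemize}
\item[{\rm(a)}] A direct sum of triples for $N=\F_2$ with classes $(a_i,b_i)$, if $\sum a_i\wedge b_i\neq0$ in $\bigwedge^2U$.
\item[{\rm(b)}] A direct sum of triples $(x_Q,y_Q,\gamma_Q)$ as in \S$4.3$, if $a,b$ are linearly independent and some point lies in an odd number of the cubes $Q$.
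\end{itemize}
\end{lemma}
\begin{proof}
The fields $L$ and $\Q(E[2])$ have disjoint ramification, so their compositum has group ${\rm GL}_2(\F_2)\times\Gamma$. This group has a normal subgroup of order $3$ with no nonzero fixed vector in $E[2]$, so it has no cohomology in $E[2]$. Since $E[2]$ is absolutely irreducible, evaluation therefore maps $G_{L(E[2])}$ onto $\Hom(U,E[2])$. Let $e_1,e_2$ be a basis of $E[2]$.

For (a), let $\sigma$ and $\tau$ map to $\lambda\otimes e_1$ and $\nu\otimes e_2$, with $\lambda,\nu\in U^\vee$. Then $\beta(\sigma,\tau)=(\lambda\wedge\nu)(\sum a_i\wedge b_i)$, which is nonzero for some $\lambda,\nu$.

For (b), let $\mathbf p$ lie in an odd number of the cubes. Choose $\sigma_0,\tau$ with $a(\sigma_0)=e_1$, $b(\sigma_0)=0$ and $b(\tau)=e_2$. Let $\sigma$ be the iterated commutator of $\sigma_0$ with lifts of $g_{p_1},\dots,g_{p_{k-1}}$ that fix $E[2]$. This multiplies the values of $x_Q$ and $y_Q$ by $\prod(1+g_{p_i})$. On $N_Q$ that product is $u_1\cdots u_{k-1}$ if $\mathbf p\in Q$, and is $0$ otherwise. Hence $y_Q(\sigma)=0$, while $\langle x_Q(\sigma),y_Q(\tau)\rangle=1$ exactly when $\mathbf p\in Q$. So $\beta(\sigma,\tau)=1$.
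\end{proof}

\subsection{Large ranks are rare}

For $E\in\BB(Z)$, a {\it random $d$} means a uniformly chosen product of $m$ distinct primes of $\PP(E)$.

\begin{proposition}\label{moment}
There is an absolute $\delta>0$ such that, for large $Z$ and all but $O(Z^{5/6}Y^{-\delta})$ curves $E\in\BB(Z)$, the mean of $(\#U_2(d))^3$ is bounded by an absolute constant.
\end{proposition}
\begin{proof}
Apply Proposition \ref{equi} with $C=8$, and let $\delta_0$ be the resulting exponent. The $2$-Selmer group has bounded average size \cite{BS2}, so we may also assume that $2^s\leq Y^{\delta_0/4}$.

Write $d=d_0\ell$ and fix $d_0$. Since $U_2(d)$ is the left kernel of $c_1$, we have
$$(\#U_2(d))^3=2^{-3s}\sum_{(a_i),(b_i)\in U^3}(-1)^{\sum_ic_1(a_i,b_i;d)}.$$
When $k=1$, Proposition \ref{cube} gives a single class. So, as a function of $\ell$, each exponent above is a constant plus the function $\theta$ of a direct sum of three triples. By Lemma \ref{nondeg}(a), the terms with $\sum a_i\wedge b_i\neq0$ contribute $O(2^{3s}Y^{-\delta_0})=o(1)$ to the mean.

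It remains to count the terms with $\sum a_i\wedge b_i=0$. Up to the action of ${\rm GL}_3(\F_2)$, we may assume that $a_1,\dots,a_j$ are independent and that the other $a_i$ vanish. Then $b_1,\dots,b_j$ lie in the span of the $a_i$. So there are $O(2^{js}\cdot2^{(3-j)s})$ such terms, and they contribute $O(1)$.
\end{proof}

\subsection{Most twists have corank at most $1$}

\begin{proposition}\label{bulk}
Fix $s_0$ and $\epsilon>0$. Apart from $o(Z^{5/6})$ exceptions, every $E\in\BB(Z)$ with $s\leq s_0$ satisfies
$${\rm Prob}(\dim U_{m+1}(d)\geq2)\leq4^{s_0}(2^{-m}+\epsilon).$$
\end{proposition}
\begin{proof}
Fix independent $a,b\in U$, and let $\pi_k$ be the probability that $a,b\in U_k(d)$. Define $f_k(d)=(-1)^{c_k(a,b;d)}$ if $a,b\in U_k(d)$, and $f_k(d)=0$ otherwise. It suffices to show that the mean of $f_k$ is at most $\epsilon$ for each $k\leq m$. Indeed, then $\pi_{k+1}\leq(\pi_k+\epsilon)/2$, so $\pi_{m+1}\leq2^{-m}+\epsilon$, and we sum over $a,b$.

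Let $\epsilon'>0$ be small in terms of $\epsilon,k,s_0$, and let $n$ be large in terms of $\epsilon'$ and $k$. Discard the exceptions of Proposition \ref{equi} for a $C$ large in terms of $n$ and $k$. Choose the $m-k$ prime factors of $d_0$, and lists $X_1,\dots,X_k$ of $n$ primes each, independently from $\PP(E)$. All these primes are distinct with probability $1-o(1)$. We condition on $d_0,X_1,\dots,X_{k-1}$, write $X_k=(\ell_1,\dots,\ell_n)$, and identify $\prod X_i$ with $[n]^k$.

Consider a set $\Omega\subset[n]^k$ of the shape in Proposition \ref{cube}(a), such that $Q$ is liftable for every cube $Q\times\{i,i'\}\subset\Omega$. There are at most $2^{kn^{k-1}}$ such sets, and they do not depend on $X_k$. Call $c:\Omega\to\F_2$ {\it biased} if $|\sum_\Omega(-1)^c|>\epsilon'n^k$. We bound the probability that some biased $c$ satisfies
\begin{equation}\label{system}
\sum_{\mathbf x\in Q\times\{i,i'\}}c(\mathbf x)=\theta_Q(\ell_i)+\theta_Q(\ell_{i'})\quad\text{for all cubes }Q\times\{i,i'\}\subset\Omega.
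\end{equation}

Choose cubes $C_1,\dots,C_r\subset\Omega$ whose indicator functions form a basis for the span, in $\F_2^\Omega$, of the indicators of all cubes in $\Omega$. A subset of $\Omega$ that maps to a basis of the quotient by this span contains no cube. By Erd\H os's theorem \cite{Er}, a subset of $[n]^k$ containing no cube has size $O(n^{k-2^{1-k}})$. So $\#\Omega-r=O(n^{k-2^{1-k}})$.

The right sides of \eqref{system} for $C_1,\dots,C_r$ become equidistributed in $\F_2^r$ as $Z\to\infty$. To see this, take a nonempty set of these cubes. The sum of their indicators is nonzero at some point $(\mathbf p,i)$. In the sum of the corresponding right sides, the terms involving $\ell_i$ add up to $\theta(\ell_i)$ for a triple that is nondegenerate by Lemma \ref{nondeg}(b). Averaging over $\ell_i$ and using Proposition \ref{equi}, we find that this Fourier coefficient is $o(1)$.

By Hoeffding's inequality, there are at most $2^{\#\Omega+1}\exp(-\epsilon'^2n^k/2)$ biased functions. Each satisfies \eqref{system} with probability at most $2^{-r}+o(1)$. Summing over $c$ and $\Omega$, we see that a biased solution exists with probability at most
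$$2^{kn^{k-1}+O(n^{k-2^{1-k}})}\exp(-\epsilon'^2n^k/2)+o(1)<\epsilon'.$$
Outside this event, Proposition \ref{cube} shows that the sum of $f_k(d(\mathbf x))$ over each of the $O_{k,s_0}(1)$ classes is at most $\epsilon'n^k$. Each $d(\mathbf x)$ is distributed as a random $d$, up to an error $o(1)$. So the mean of $f_k$ is at most $O_{k,s_0}(\epsilon')+o(1)\leq\epsilon$.
\end{proof}

\section{Many elliptic curves have $5$-torsion in their Tate--Shafarevich groups}

\begin{proof}[Proof of Theorem \ref{family}]
We have $\#\BB(Z)\asymp Z^{5/6}$ by \cite[Proposition 34]{BS5}. The curve $E^d$ determines $E$ and $d$, because $td$ is the product of its odd primes of additive reduction. Part (a) is thus Proposition \ref{count}.

By Proposition \ref{equi}, almost every $E\in\BB(Z)$ has $(1+o(1))(\#\PP/3)^m/m!$ twists in $\FF(Z)$, and none has more than $O_m(1)$ times that number. In particular $\#\FF(Z)\gg Z^{5/6}$. Part (c) now follows from Proposition \ref{moment}, since the rank of $E^d$ is at most $\dim U_2(d)$.

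By \cite{BS2}, the proportion of $\BB(Z)$ with $s>m/3$ is $O(2^{-m/3})$. Proposition \ref{bulk}, with $s_0=m/3$ and $\epsilon=2^{-m}$, then gives the bound in (b). Finally, the curves in $\FF(Z)$ come in pairs $E_{A,B}^{\,d}$ and $E_{A,B}^{\,17d}$. The first has conductor $2^j|D|d^2$ for some $j$. So the ratio of their root numbers is $\chi_{17}(-2^j|D|d^2)=\chi_{17}(D)=-1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{hasse}]
A curve in $\FF(Z)$ has reduction of type ${\rm I}_0^*$ at the primes dividing $d$, so it has no rational $5$-torsion. If its rank is $r$, then exactly $5^r$ of its $5$-Selmer elements come from rational points.

By hypothesis $5^r=Z^{o(1)}$, so the curves removed in Theorem \ref{family}(c) contribute $o(1)$ to the average of $5^r$. Among the others, consider those of $2^\infty$-Selmer corank at least $2$. Since $1-\log5/\log8>1/5$, parts (b) and (c) and H\"older's inequality show that they contribute $O(2^{-m/15})+o(1)$.

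The corank is even exactly when the root number is $1$ \cite{DD}. So each remaining curve has $r=0$ if its root number is $1$, and has $r\leq1$ otherwise. These curves contribute at most $\frac12\cdot1+\frac12\cdot5=3$. Subtracting from Theorem \ref{family}(a) gives the result.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The upper bound $O(X^{5/6})$ is trivial. Let $p=5$. Corollary \ref{small} implies the hypothesis of Theorem \ref{hasse}. Fix $m$ so large that the average in that theorem exceeds $2$ for large $Z$. Given $\epsilon>0$, choose $\eta$ with $6m\eta<\epsilon$ and put $Z=X^{1/(1+\epsilon)}$. The curves in $\FF(Z)$ then have height less than $X$. Together they have $\gg Z^{5/6}$ Selmer elements with nonzero image in $\SH[5]$. By Corollary \ref{small}, each curve accounts for $O(X^\epsilon)$ of these elements. Hence $\gg X^{5/6-2\epsilon}$ of the curves have $\SH[5]\neq0$.

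For $p=3$ no twisting is needed, as Bhargava's work on plane cubics \cite{Bh1} already shows. We have $3^r\leq\frac32+\frac3{10}5^r$ for every integer $r\geq0$. The curves with rational $3$-torsion have density zero, and by H\"older's inequality they do not affect the average of $\#(E(\Q)/3E(\Q))$. So by \cite{BS5} this average, over all curves, is at most $3.3$. The average of $\#S_3(E)$ is $4$ by \cite{BS3}. The curves of height less than $X$ thus have $\gg X^{5/6}$ Selmer elements with nonzero image in $\SH[3]$, and Corollary \ref{small} finishes the proof as before.
\end{proof}

\end{document}
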